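\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\secref}[1]{Sect.~\ref{#1}}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\BC}{{\mathbb C}}
\nc{\BM}{{\mathbb M}}
\nc{\BV}{{\mathbb V}}
\nc{\BW}{{\mathbb W}}
\nc{\CE}{{\mathcal E}}
\nc{\CF}{{\mathcal F}}
\nc{\CM}{{\mathcal M}}
\nc{\CO}{{\mathcal O}}
\nc{\CU}{{\mathcal U}}
\nc{\CV}{{\mathcal V}}
\nc{\fa}{{\mathfrak a}}
\nc{\fb}{{\mathfrak b}}
\nc{\fg}{{\mathfrak g}}
\nc{\fh}{{\mathfrak h}}
\nc{\fl}{{\mathfrak l}}
\nc{\fm}{{\mathfrak m}}
\nc{\fn}{{\mathfrak n}}
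\nc{\fp}{{\mathfrak p}}
\nc{\fq}{{\mathfrak q}}
\nc{\fr}{{\mathfrak r}}
\nc{\fs}{{\mathfrak s}}
\nc{\fu}{{\mathfrak u}}
\nc{\fZ}{{\mathfrak Z}}
\nc{\hg}{{\widehat{\mathfrak g}}}
\nc{\hl}{{\widehat{\mathfrak l}}}
\nc{\cG}{{\check G}}
\nc{\crho}{{\check\rho}}
\nc{\crit}{{\on{crit}}}
\nc{\reg}{{\on{reg}}}
\nc{\Hecke}{{\on{Hecke}}}
\nc{\Gr}{\on{Gr}}
\nc{\Ad}{\on{Ad}}
\nc{\Av}{\on{Av}}
\nc{\Ind}{\on{Ind}}
\nc{\Tor}{\on{Tor}}
\nc{\Sym}{\on{Sym}}
\nc{\Spec}{\on{Spec}}
\nc{\Rep}{\on{Rep}}
\nc{\gr}{\on{gr}}
\nc{\Wh}{\on{Wh}}
\nc{\ppart}{(\!(t)\!)}
\nc{\mods}{\textup{--mod}}
\nc{\Zr}{\fZ^{\reg}}
\nc{\Dm}{\on{D}(\Gr_G)_\crit\mods}
\nc{\Hm}{\on{D}(\Gr_G)_\crit^{\Hecke_\fZ}\mods}
\nc{\Km}{\hg_\crit\mods_\reg}
\nc{\GH}{\Gamma^{\Hecke_\fZ}}
\nc{\IH}{\Ind^{\Hecke_\fZ}}

\begin{document}

\title[Localization via a Whittaker module]
{Localization on the affine Grassmannian via a Whittaker module}
\author{Claude}
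\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I^0$ be the radical of the Iwahori subgroup of $G\ppart$. Frenkel
and Gaitsgory proved that $I^0$-equivariant Hecke eigen-D-modules on the
affine Grassmannian are equivalent to $I^0$-integrable modules of
critical level with regular central character. We give a shorter and
more elementary proof. Like the original, it starts from their earlier
theorem that the functor is fully faithful. We then show that every
Verma module, reduced to regular central character, is a quotient of the
sections of an ordinary D-module. This comes down to the differential of
one moment map at one point, and to twisting functors.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{}

Let $G$ be a simple complex algebraic group of adjoint type, with Lie
algebra $\fg$. By the theorem of Beilinson and Bernstein \cite{BB},
taking global sections identifies D-modules on the flag variety of $G$
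with $\fg$-modules of trivial central character.

For the affine algebra $\hg_\crit$ of critical level, the place of the
flag variety is taken by the affine Grassmannian
$\Gr_G=G\ppart/G[[t]]$, and that of D-modules by Hecke
eigen-D-modules. In \cite{FG2}, Frenkel and Gaitsgory constructed a
functor
$$\GH:\Hm\to\Km$$
to modules with regular central character, showed that its derived
functor is fully faithful, and conjectured that it is an equivalence. In
\cite{FG3} they proved that on $I^0$-equivariant objects it has no
higher derived functors and is an equivalence. The aim of this paper is
to give a simpler proof of the latter result, stated below as
\thmref{main}.

The conjecture has since been proved in full, by Raskin \cite{R2} in
rank one and by Raskin and Yang \cite{RY} in general. Both papers take
the theorem of \cite{FG3} as an input. An appendix to \cite{R2}
simplifies the proof of full faithfulness. For the passage from there to
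\thmref{main}, the argument of \cite{FG3} is the only one we know of.

\ssec{}

The difficulty in this passage is to produce maps \emph{from} global
sections \emph{to} a given module. It is enough to treat the regular
quotients $\BM_{w,\reg}$ of the Verma modules, which are indexed by the
Weyl group $W$.

In \cite{FG3} this is done by building a Hecke eigen-D-module for each
$w$, modelled on the baby co-Verma modules of \cite{ABBGM}. Mapping its
sections to $\BM_{w,\reg}$ requires a comparison of two torsors on the
space of opers, and a non-vanishing statement that is checked on
semi-infinite cohomology. These steps rest on the theory of Wakimoto
modules, Verma modules and partially integrable modules developed in
\cite{FG2}.

\ssec{}

Our argument uses none of this material, and involves only ordinary
D-modules. It has two steps.

First we replace the Verma module by the module $\BW$ induced from a
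Whittaker character of $I^0$. We show that $\BW_\reg$ is
\emph{isomorphic} to the space of sections of the exponential D-module
on the orbit $I^0\cdot t^\crho$. Both sides are filtered, and the
associated graded map can be tested on a single tangent space. There the
assertion is Kostant's theorem on the differentials of invariant
polynomials.

Next we apply twisting functors. These are right exact and commute with
global sections, so they preserve the property of being a quotient of a
space of sections. One twist leads from $\BW$ to $\BM_{w_0}$. Twists by
simple affine reflections then lead from $\BM_{w_0}$ to every $\BM_w$,
because at the critical level the affine Weyl group acts on highest
weights through $W$.

\ssec{}

Let us say what is borrowed. We quote the results that enter the
definition of $\GH$, the full faithfulness theorem of \cite{FG2}, and
classical facts about $\fg$. No result proved in \cite{FG3} is used.
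However, the reduction to Verma modules is the idea of that paper, and
\secref{exactness} is a shortened form of its proof of exactness.

The Whittaker averaging in the first step is the lowest case of a
construction of Raskin \cite{R1}. In \cite{R2} he deduces from the
affine Skryabin theorem that $\GH$ is an equivalence on Whittaker
categories. \propref{whit} is an elementary counterpart of that result;
see also \cite[Sect.~17]{FG2} for a related comparison modulo partially
integrable modules. We prove it by the filtration method of
\cite{K2,GG}. Twisting functors are due to Arkhipov \cite{Ar}, and their
effect on Verma modules is well known \cite{AL}. The periodicity of
Verma modules under convolution at the critical level appears in
\cite[Sect.~13.4]{FG2}. Our contribution is the observation that the one
Whittaker module, together with these functors, suffices for the Iwahori
case.

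\ssec{Contents}

In \secref{setup} we collect the quoted results and state the theorem.
In \secref{main proof} we reduce it to \thmref{cover}, which concerns
Verma modules. That theorem is proved in \secref{cover proof}, using
\propref{whit} on the module $\BW$. The proposition is proved in
\secref{whit proof}.

\section{The Hecke category and the functor of sections} \label{setup}

\ssec{Recollections}

Fix a Borel subgroup $B=H\ltimes N$ of $G$. Let $w_0\in W$ be the
longest element and $\cG$ the Langlands dual group. Let
$G_1\subset I^0\subset G[[t]]$ be the preimages of
$\{1\}\subset N\subset G$. Enveloping algebras are denoted by
$\CU(\cdot)$, and \emph{order} refers to the PBW filtration.

All $\hg_\crit$-modules are discrete, and the central element
$\mathbf 1$ acts on them as the identity. Let $\BV$ be the vacuum
module, $\fZ$ the center of the completed enveloping algebra, and $\Zr$
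the image of $\fZ$ in $\on{End}(\BV)$. The modules on which $\fZ$ acts
through $\Zr$ form the category $\Km$. For any module $\CM$ we put
$\CM_\reg=\CM\otimes_\fZ\Zr$.

Let $\Dm$ be the category of critically twisted right D-modules on
$\Gr_G$. We abbreviate $\Gamma(\Gr_G,\CF)$ to $\Gamma(\CF)$. This
functor commutes with direct limits and with translations by
$G\ppart$. By \cite{FG1}, it is exact and takes values in $\Km$.

\ssec{The center}

Identify $\fg$ with its dual by an invariant form, and $\fg\ppart$ with
its dual by $\langle x,\eta\rangle=\on{Res}\,(x,\eta)\,dt$. Put
$\fa=\fg[t^{-1}]$, so that $\Sym(\fa)=\CO(t^{-1}\fg[[t]])$. Let
$P_1,\dots,P_\ell$ be homogeneous generators of $\CO(\fg)^G$, of degrees
$d_i+1$. Define $P_{i,m}\in\Sym(\fa)$ by
$$P_i(\eta(t))=\sum_{m\geq -d_i-1}P_{i,m}(\eta)\,t^m.$$

By the Feigin--Frenkel theorem \cite{FF,F}, the module $\BV$ contains
homogeneous $\fg[[t]]$-invariant vectors $S_i$ with symbols
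$P_i\in\Sym(\fg t^{-1})$. The coefficient of $z^m$ in the vertex
operator of $S_i$ lies in $\fZ$. For $m<0$ it kills the vacuum vector,
so its image in $\Zr$ is zero. Reducing these coefficients modulo the
left ideal generated by $t\fg[[t]]$, we obtain the theorem in the form
that we shall use.

\begin{thm}[Feigin--Frenkel] \label{FF}
For $-d_i-1\leq m<0$ there is an element $\sigma_{i,m}\in\CU(\fa)^G$,
homogeneous in $t$ and with symbol $P_{i,m}$, which annihilates
$\CM^{t\fg[[t]]}$ for every $\CM\in\Km$.
\end{thm}

The same theorem identifies $\Spec(\Zr)$ with the scheme of
$\check\fg$-opers on the disc. In particular,
$\Zr\simeq\BC[x_1,x_2,\dots]$, and $\Spec(\Zr)$ carries a canonical
$\cG$-torsor, which admits a trivialization. For $V\in\Rep(\cG)$ let
$\CV_\fZ$ be the associated $\Zr$-module.

\ssec{Definition of the functor}

We follow \cite[Sect.~8]{FG2}. Let $V\mapsto\CF_V$ be the geometric
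Satake functor \cite{MV}. An object $\CF^H$ of $\Hm$ is an object of
$\Dm$ together with an action of $\Zr$ and $\Zr$-linear isomorphisms
$$\alpha_V:\CF^H\star\CF_V\simeq\CV_\fZ\otimes_{\Zr}\CF^H,$$
which are functorial in $V$ and respect the unit and tensor products.
For every $\CF\in\Dm$, Beilinson and Drinfeld \cite{BD} provide
isomorphisms
$$\beta_V:\Gamma(\CF\star\CF_V)\simeq\Gamma(\CF)\otimes_{\Zr}\CV_\fZ$$
with the same compatibilities.

Let $A$ be the algebra of functions on
$\Spec(\Zr)\times_{\on{pt}/\cG}\Spec(\Zr)$. It acts on the module
$\Gamma(\CF^H)$ by endomorphisms. To describe the action, trivialize the
torsor, so that
$$A\simeq\Zr\otimes\CO(\cG)\otimes\Zr.$$
The first factor acts through $\CF^H$, the second by the matrix
coefficients of $\alpha_V\circ\beta_V^{-1}$, and the third as the
center. The unit section gives a homomorphism $A\to\Zr$, and one sets
$$\GH(\CF^H)=\Gamma(\CF^H)\otimes_A\Zr.$$

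The forgetful functor to $\Dm$ has a left adjoint
$\IH(\CF)=\CF\star\CF_R$, where $R$ is the algebra of functions on the
total space of the torsor. Every object is a quotient of an induced one.
The isomorphism $\beta_R$ gives
$\Gamma(\IH(\CF))\simeq\Gamma(\CF)\otimes_{\Zr}A$, and $A$ is flat over
$\Zr$. Hence the left derived functor is computed by induced
resolutions, and
\begin{equation} \label{tor}
\begin{aligned}
\on{L}\GH(\IH(\CF))&\simeq\Gamma(\CF),\\
\on{L}^i\GH(\CF^H)&\simeq\Tor_i^A(\Gamma(\CF^H),\Zr).
\end{aligned}
\end{equation}

The next result is \cite[Theorem 8.7.1]{FG2}; another proof is given in
\cite{R2}.

\begin{thm} \label{ff}
The functor $\on{L}\GH:D^b(\Hm)\to D^-(\Km)$ is fully faithful.
\end{thm}

\ssec{The statement of the main theorem}

A superscript $I^0$ denotes the full subcategory of strongly
$I^0$-equivariant D-modules, or of $I^0$-integrable modules. As $I^0$ is
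pro-unipotent, these subcategories are closed under subquotients,
extensions and direct limits. They are respected by $\Gamma$, $\IH$ and
$\GH$.

\begin{thm}[{\cite[Theorem 1.7]{FG3}}] \label{main} \hfill

\smallskip

\noindent{\em (1)} The functors $\on{L}^i\GH$ with $i>0$ vanish on
$\Hm^{I^0}$.

\smallskip

\noindent{\em (2)} $\GH$ restricts to an equivalence
$\Hm^{I^0}\simeq\Km^{I^0}$.
\end{thm}

\section{Proof of the main theorem} \label{main proof}

\ssec{Verma modules}

For $w\in W$, let $\BM_w$ be the Verma module over $\hg_\crit$ of
highest weight $w(\rho)-\rho$. Given a subgroup $K\subset I^0$, we call
a module \emph{$K$-covered} if it is a quotient of $\Gamma(\CF)$ for a
$K$-equivariant $\CF\in\Dm$.

\begin{thm} \label{cover}
For every $w\in W$, the module $\BM_{w,\reg}$ is $I^0$-covered.
\end{thm}

We postpone the proof to \secref{cover proof}, and first deduce
\thmref{main}.

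\begin{cor} \label{nonzero}
Every non-zero $\CM\in\Km^{I^0}$ receives a non-zero map from
$\Gamma(\CF)$ for some $\CF\in\Dm^{I^0}$.
\end{cor}

\begin{proof}
It suffices to find a non-zero map $\BM_w\to\CM$
(cf.\ \cite[Lemma 7.8.1]{FG2}). The elements $\sigma_{i,-d_i-1}$ lie in
$\CU(\fg)^G$ and have symbols $P_i$, so they generate this algebra. They
kill the vacuum vector, so they lie in the augmentation ideal. By
\thmref{FF}, the $\fg$-module $\CM^{t\fg[[t]]}$ therefore has trivial
central character. By Harish-Chandra's theorem, $\CU(\fh)$ acts on the
non-zero space $\CM^{I^0}$ through a finite-dimensional quotient,
supported at the weights $w(\rho)-\rho$. An eigenvector gives the
required map.
\end{proof}

\ssec{Exactness} \label{exactness}

Let $\CF^H\in\Hm^{I^0}$. Trivialize the $\cG$-torsor, and put
$$\fZ_m=\BC[x_1,\dots,x_m],\qquad
A_m=\fZ_m\otimes\CO(\cG)\otimes\Zr\subset A.$$
Then $\CF^H$ is the direct limit of the objects
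$\CF^H_m=\CF^H\otimes_{\fZ_m}\Zr$ of $\Hm^{I^0}$. By \eqref{tor}, it is
enough to prove part (1) of \thmref{main} for each $\CF^H_m$.

We have $\Gamma(\CF^H_m)\simeq\Gamma(\CF^H)\otimes_{A_m}A$, whence
$$\on{L}^i\GH(\CF^H_m)\simeq\Tor_i^{A_m}(\Gamma(\CF^H),\Zr).$$
This vanishes for $i>m+\dim\cG$, because $\Spec(\Zr)\to\Spec(A_m)$ is a
section of a smooth morphism of that relative dimension.

Suppose that $\CM=\on{L}^k\GH(\CF^H_m)$ is non-zero for some $k>0$, and
take $k$ maximal. By \eqref{tor}, $\CM$ is a subquotient of a direct sum
of copies of $\Gamma(\CF^H_m)$, so it is $I^0$-integrable.
\corref{nonzero} yields a morphism
$$\on{L}\GH(\IH(\CF))[k]\simeq\Gamma(\CF)[k]\to\CM[k]\to
\on{L}\GH(\CF^H_m)$$
which is non-zero on cohomology in degree $-k$. But there are no
non-zero morphisms $\IH(\CF)[k]\to\CF^H_m$. This contradicts
\thmref{ff}, and part (1) follows. \qed

\ssec{Proof of the equivalence}

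By part (1) and \thmref{ff}, the functor $\GH$ is exact and fully
faithful on $\Hm^{I^0}$, and bijective on $\on{Ext}^1$. Its essential
image $\CE\subset\Km^{I^0}$ is therefore closed under direct sums and
extensions, and contains the image and the cokernel of any map between
its objects. By \eqref{tor}, it contains $\Gamma(\CF)$ for every
$I^0$-equivariant $\CF$.

For $\CM\in\Km^{I^0}$, let $\tau(\CM)\subset\CM$ be the sum of the
images of all maps from objects of $\CE$. It is the image of a single
such map. We claim that
\begin{equation} \label{trace}
\tau(\CM)\in\CE\ \text{ and }\ \tau(\CM/\tau(\CM))\in\CE
\quad\Longrightarrow\quad\CM\in\CE.
\end{equation}
Indeed, the preimage of $\tau(\CM/\tau(\CM))$ in $\CM$ is then an
extension of objects of $\CE$, so it is contained in $\tau(\CM)$. Thus
$\tau(\CM/\tau(\CM))=0$, and $\CM=\tau(\CM)$ by \corref{nonzero}.

Suppose first that $\CM$ is a submodule of some $\CM'\in\CE$. Then
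$\tau(\CM)$ is the image of a map between objects of $\CE$. So is
$\tau(\CM/\tau(\CM))$, the target now being $\CM'/\tau(\CM)$. Hence
$\CM\in\CE$ by \eqref{trace}.

Thus $\CE$ is closed under submodules, and so under quotients. It
follows that $\tau$ always takes values in $\CE$, and \eqref{trace}
applies to every $\CM$. This proves part (2). \qed

\section{Proof of \thmref{cover}} \label{cover proof}

\ssec{The Whittaker module}

Let $f\in\fg$ be a sum of non-zero root vectors, one for the negative of
each simple root. The formula $\psi(x)=\langle x,ft^{-1}\rangle$ defines
a character of $\on{Lie}(I^0)$, which vanishes on $t\fg[[t]]$. Set
$$\Wh=\CU(\fg)\otimes_{\CU(\fn)}\BC_\psi,\qquad
\BW=\Ind_{\fg[[t]]\oplus\BC\mathbf 1}^{\hg_\crit}(\Wh).$$

\begin{prop} \label{whit}
There is a $G_1$-equivariant $\CF_\psi\in\Dm$ such that
$\BW_\reg\simeq\Gamma(\CF_\psi)$.
\end{prop}

The proof is given in \secref{whit proof}. In the present section we
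pass from $\BW$ to the Verma modules.

\ssec{Averaging}

Let $U\subset I^0$ be a finite-dimensional subgroup, and $\chi$ a
character of its Lie algebra $\fu$. For $\xi\in\fu$, let $R_\xi$ be the
corresponding left-invariant vector field on $U$. Given a
$\hg_\crit$-module $\CM$, view $\CO(U)\otimes\CM$ as the space of maps
$\phi:U\to\CM$. It carries commuting actions of $\hg_\crit$ and $\fu$:
\begin{equation} \label{actions}
(x\phi)(u)=\Ad_{u^{-1}}(x)\cdot\phi(u),\qquad
(\xi\diamond\phi)(u)=(R_\xi\phi)(u)+\xi\cdot\phi(u).
\end{equation}
Define $\Av_{U,\chi}(\CM)$ as the quotient of $\CO(U)\otimes\CM$ by the
span of the elements $\xi\diamond\phi-\chi(\xi)\phi$. One may think of
the class $[\phi]$ as the integral $\int_Ue^{-\chi(u)}\,u\phi(u)\,du$.
The definition also makes sense for modules over a $U$-stable subalgebra
of $\hg_\crit$ that contains $\fu$.

To compute the action one integrates by parts. Let $\xi_a$ be a basis of
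$\fu$. Suppose that $x\in\hg_\crit$ and $v\in\CM$ satisfy
$$\Ad_{u^{-1}}(x)\cdot v=c\,v+\sum_ac_a(u)\,\xi_av,\qquad
c\in\BC,\ c_a\in\CO(U),$$
and put $X=\sum_a c_aR_{\xi_a}$. Then for $\phi\in\CO(U)$ we have
\begin{equation} \label{parts}
x\cdot[\phi\otimes v]=
\Bigl[\Bigl(c\phi+\sum_a\chi(\xi_a)c_a\phi-\on{div}(X)\phi-X\phi\Bigr)
\otimes v\Bigr],
\end{equation}
where the divergence is taken with respect to the invariant volume form.

\begin{lem} \label{av}
Let $\on{act}:U\times\Gr_G\to\Gr_G$ be the action map. For $\CF\in\Dm$
put $\Av_{U,\chi}(\CF)=H^0\on{act}_*(e^{-\chi}\omega_U\boxtimes\CF)$.
Then
$$\Gamma(\Av_{U,\chi}(\CF))\simeq\Av_{U,\chi}(\Gamma(\CF)).$$
\end{lem}

\begin{proof}
The substitution $(u,p)\mapsto(u,up)$ turns $\on{act}$ into the
projection along the affine variety $U$. Hence the sheaf-theoretic
direct image of $e^{-\chi}\omega_U\boxtimes\CF$ is an object of $\Dm$,
on which the invariant vector fields along the fibers act by
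endomorphisms. The coinvariants are the top cohomology of the relative
de Rham complex, that is, $\Av_{U,\chi}(\CF)$. In the original
coordinates, the sections of this direct image are
$\CO(U)\otimes\Gamma(\CF)$. On them $\hg_\crit$ acts as in
\eqref{actions}, and the vector fields act by
$\phi\mapsto\xi\diamond\phi-\chi(\xi)\phi$. Since $\Gamma$ is exact, it
commutes with taking coinvariants.
\end{proof}

\ssec{Twisting functors}

Let $L\ltimes Q$ be either $G[[t]]=G\ltimes G_1$ or the sub-minimal
parahoric subgroup attached to a simple affine root. Here $Q$ is the
pro-unipotent radical and $L\supset H$ is the Levi subgroup. Put
$N_L=L\cap I^0$, so that $I^0=N_L\ltimes Q$. Let $\hl$ be the preimage
of $\fl$ in $\hg_\crit$. We write $\Ind_L$ for the functor that inflates
an $\hl$-module to $\hl\oplus\fq$ and then induces it to $\hg_\crit$.

Let $\dot w_L\in L$ represent the longest element $w_L$ of the Weyl
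group of $L$. For a module $\CM$ over $\hg_\crit$ or $\hl$, let
$\dot w_L\CM$ be the same space with $x$ acting as
$\Ad_{\dot w_L^{-1}}(x)$, and set
$$T_L(\CM)=\Av_{N_L,0}(\dot w_L\CM).$$

\begin{lem} \label{step}
Let $E$ be an $\hl$-module and $E'$ a quotient of $T_L(E)$. If
$\Ind_L(E)_\reg$ is $Q$-covered, then $\Ind_L(E')_\reg$ is
$I^0$-covered.
\end{lem}

\begin{proof}
Let $\Gamma(\CF)\to\Ind_L(E)_\reg$ be a surjection, with $\CF$
equivariant for $Q$. The translate $\dot w_L\CF$ is again
$Q$-equivariant, so its average $\CF'=\Av_{N_L,0}(\dot w_L\CF)$ is
equivariant for $N_L\ltimes Q=I^0$. The functor $T_L$ is right exact, so
\lemref{av} gives a surjection $\Gamma(\CF')\to T_L(\Ind_L(E)_\reg)$. It
remains to see that $T_L$ commutes with $(\cdot)_\reg$ and with
$\Ind_L$.

The connected group $L$ acts trivially on $\fZ$. Thus $T_L$ is
$\fZ$-linear. As it preserves direct sums and cokernels, it commutes
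with $(\cdot)_\reg$.

Conjugation by $L$ preserves $\hl$ and $\fq$. Hence twisting by
$\dot w_L$ commutes with $\Ind_L$, and so does twisting by the universal
point of $N_L$. The latter means that for any $E$ the natural map
$$\Ind_L(\CO(N_L)\otimes E)\to\CO(N_L)\otimes\Ind_L(E)$$
is an isomorphism. It respects the action $\diamond$, since it does so
on the generating subspace $\CO(N_L)\otimes E$. Now take coinvariants.
\end{proof}

The remaining computations are finite-dimensional. Let $M_\mu$ be the
Verma module over $\hl$ of highest weight $\mu$, and $M_\mu^\vee$ its
contragredient. Let $2\rho_L$ be the sum of the roots in $\fn_L$.

\begin{lem} \label{finite} \hfill

\smallskip

\noindent{\em (1)} $T_L(M_\mu)\simeq M^\vee_{w_L(\mu)-2\rho_L}$.

\smallskip

\noindent{\em (2)} For $L=G$, the module $M_{-2\rho}$ is a quotient of
$T_G(\Wh)$.
\end{lem}

\begin{proof}
(1) The module $\dot w_LM_\mu$ is free over $\CU(\fn_L)$ on a vector $v$
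of weight $w_L(\mu)$. Hence $\phi\mapsto[\phi\otimes v]$ identifies
$\CO(N_L)$ with $T_L(M_\mu)$. By \eqref{parts}, $\fn_L$ acts by left
translations. For $x\in\fh$, the field $X$ generates conjugation by $x$
and has divergence $2\rho_L(x)$. So $T_L(M_\mu)$ has the character of
the Verma module of highest weight $\lambda=w_L(\mu)-2\rho_L$.

Projection to the highest weight line defines a map
$T_L(M_\mu)\to M_\lambda^\vee$. It is injective, because every non-zero
$\fn_L$-submodule of $\CO(N_L)$ contains the constants. Comparing
characters, we see that it is bijective.

\smallskip

(2) The module $M=M_{-2\rho}$ is irreducible, hence isomorphic to
$M^\vee$. The product $\widehat M$ of its weight spaces is therefore the
full dual of $\CU(\fn)$ as an $\fn$-module. So it contains a
$\psi$-eigenvector with non-zero highest component (cf.\ \cite{K2}). We
obtain maps of $\fg$-modules
\begin{equation} \label{roof}
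\Wh\longrightarrow\widehat M\longleftarrow M.
\end{equation}

Let $\fm$ be the augmentation ideal of $\CU(\fn^-)$. Since $\fn^-$ is
generated in height $-1$, we have
$$\widehat M/\fm^k\widehat M\simeq M/\fm^kM\simeq\CU(\fn^-)/\fm^k.$$
Our eigenvector maps to a unit of this ring. Thus, modulo $\fm^k$, the
first map in \eqref{roof} is surjective and the second is bijective.

Let $\CO(N)_k\subset\CO(N)$ be the subspace killed by all $k$-fold
products of the operators $R_\xi$. These subspaces exhaust $\CO(N)$, so
for every $\fg$-module $E$
$$T_G(E)=\varinjlim_k\,
\bigl(\CO(N)_k\otimes\dot w_G(E/\fm^kE)\bigr)_\fn.$$
Therefore $T_G(\Wh)$ surjects onto $T_G(\widehat M)\simeq T_G(M)$, which
is $M_0^\vee$ by (1). Finally, the dual of Verma's embedding
$M_{-2\rho}\subset M_0$ is a surjection $M_0^\vee\to M_{-2\rho}$.
\end{proof}

\ssec{End of the proof}

By \propref{whit}, the module $\Ind_G(\Wh)_\reg$ is $G_1$-covered.
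Lemmas \ref{step} and \ref{finite}(2) show that $\BM_{w_0,\reg}$ is
$I^0$-covered.

Let $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_\ell$ be the simple
affine roots, and $s_i$ the simple reflections. A bar will denote the
finite part of a real affine root, or the image in $W$ of an element of
the affine Weyl group. We claim:
\begin{equation} \label{move}
\begin{gathered}
\text{if $\BM_{w,\reg}$ is $I^0$-covered and $w^{-1}(\bar\alpha_i)>0$,}\\
\text{then $\BM_{\bar s_iw,\reg}$ is $I^0$-covered.}
\end{gathered}
\end{equation}

Let $L$ be the Levi subgroup attached to $\alpha_i$. Then
$\BM_w=\Ind_L(M_\mu)$, where $\mu$ is the weight $w(\rho)-\rho$ at the
critical level. We have
$$n:=\langle\mu,\alpha_i^\vee\rangle+1=
\langle w(\rho),\bar\alpha_i^\vee\rangle>0.$$
For $i=0$ the equality holds because the level is $-h^\vee$ and
$\langle\rho,\theta^\vee\rangle=h^\vee-1$. By \lemref{finite}(1),
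$T_L(M_\mu)\simeq M^\vee_{\mu-n\alpha_i}$. The value of $\mu-n\alpha_i$
on $\alpha_i^\vee$ is $-n-1$, so this module is irreducible and
isomorphic to $M_{\mu-n\alpha_i}$. Its induction is $\BM_{\bar s_iw}$,
and \eqref{move} follows from \lemref{step}.

\medskip

Now fix $w\in W$. Since $2\crho$ lies in the coroot lattice, the affine
Weyl group contains an element $y$ that acts on real roots by
$$y(\alpha+n\delta)=
ww_0(\alpha)+\bigl(n+\langle\alpha,2\crho\rangle\bigr)\delta.$$
Choose a reduced expression $y=s_{i_k}\cdots s_{i_1}$. Each root
$\gamma_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$ is positive, and
$y(\gamma_j)$ is negative. By the formula for $y$, this forces
$\bar\gamma_j<0$. Hence
$$(\bar s_{i_{j-1}}\cdots\bar s_{i_1}w_0)^{-1}(\bar\alpha_{i_j})=
w_0(\bar\gamma_j)>0.$$
We may therefore start at $w_0$ and apply \eqref{move} with
$i=i_1,\dots,i_k$ in turn. We arrive at $\bar yw_0=w$. This proves
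\thmref{cover}, modulo \propref{whit}. \qed

\section{Proof of \propref{whit}} \label{whit proof}

\ssec{The D-module}

Let $\fg=\bigoplus_j\fg_j$ be the grading by height. We have
$\fg\ppart=\fp\oplus\fu\oplus\fr$, where
$$\fp=\prod_{n\geq j}\fg_jt^n,\qquad
\fu=\bigoplus_{0\leq n<j}\fg_jt^n,\qquad
\fr=\bigoplus_{n<\min(0,j)}\fg_jt^n.$$
Here $\fp=\Ad_{t^\crho}(\fg[[t]])$ is the stabilizer of the point
$t^\crho\in\Gr_G$, and $\fu$ is a finite-dimensional subalgebra.
Moreover,
$$\on{Lie}(I^0)=\fu\oplus(\on{Lie}(I^0)\cap\fp),\qquad
\on{Lie}(I^0)\cap\fp\subset t\fg[[t]].$$
So the group $U=\exp(\fu)$ acts simply transitively on the orbit
$I^0\cdot t^\crho$, and $\psi$ descends to a $G_1$-invariant function on
this orbit.

Put $\CF_\psi=\Av_{U,\psi}(\delta_{t^\crho})$. It is the $*$-extension
of the D-module $e^{-\psi}$ from the orbit, hence is $G_1$-equivariant.
By \lemref{av}, its space of sections is
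$$Y=\Av_{U,\psi}(\BV'),\qquad\BV'=\Gamma(\delta_{t^\crho}).$$
The module $\BV'$ is the translate of $\BV$ by $t^\crho$. It is induced
from a line $\BC v$ on which $\fp$ acts by scalars and
$\on{Lie}(I^0)\cap\fp$ acts by zero.

We claim that $\on{Lie}(I^0)$ acts on $[1\otimes v]\in Y$ by $\psi$. For
$x\in\on{Lie}(I^0)$, apply \eqref{parts} with $c=0$ and with
$\sum c_a\xi_a$ the $\fu$-component of $\Ad_{u^{-1}}(x)$. We have
$$\sum_a\psi(\xi_a)c_a(u)=\psi(\Ad_{u^{-1}}(x))=\psi(x).$$
The field $X$ is the one by which $x$ acts on the orbit. A volume form
on an affine space is unique up to a scalar, and $I^0$ has no
non-trivial homomorphisms to ${\mathbb G}_m$. So $\on{div}(X)=0$, which
proves the claim.

Since $Y\in\Km$, we obtain a map
$$\pi:\BW_\reg\to Y.$$
We shall show that it is an isomorphism by passing to associated graded
spaces.

\ssec{Filtrations}

Give $\fg_jt^n$ the \emph{degree} $j+hn$, where $h$ is the Coxeter
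number. Then $\on{Lie}(I^0)$ is the part of positive degree, and $\psi$
is supported in degree $1$. The spaces $\CU(\fa)$ and
$\CO(U)\otimes\BV'$ are graded by degree and filtered by order. Here $v$
has degree and order $0$. A coordinate on $U\simeq\fu$ dual to an
element of degree $k$ has degree $-k$ and order $0$. Both actions
\eqref{actions} respect these structures.

On such a space $E$, the \emph{Kazhdan filtration} is defined by letting
$F_pE$ be the span, over all $k$, of the elements of degree $k$ and
order $\leq p+k$. Its associated graded space is that of the order
filtration, regraded by ``order minus degree''. We denote it by $\gr E$.
Quotients of $E$ are given the quotient filtration.

\begin{lem} \label{kazhdan}
Let $\fs$ be $\fn$ or $\fu$. Suppose that $E$ is a left or right
$\CU(\fs)$-module, compatibly with degree and order, and that $\gr E$ is
free over $\Sym(\fs)$ on a bihomogeneous basis of non-negative Kazhdan
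degrees. Let $E_\psi$ be the quotient of $E$ by the images of the
operators $\xi-\psi(\xi)$, $\xi\in\fs$. Then $F_{-1}E_\psi=0$ and
$$\gr E_\psi\simeq\gr E\otimes_{\Sym(\fs)}\BC_\psi.$$
\end{lem}

\begin{proof}
Lifting the basis gives an isomorphism $E\simeq\CU(\fs)\otimes E_0$ of
graded filtered spaces. The quotient map becomes
$\psi\otimes\on{id}:E\to E_0$. A monomial in $\CU(\fs)$ whose degree
exceeds its length has a factor of degree $\geq2$, so $\psi$ kills
$F_{-1}\CU(\fs)$. Hence the quotient filtration on $E_0$ is its own
Kazhdan filtration, and $\gr(\psi\otimes\on{id})$ is evaluation at
$\psi$.
\end{proof}

Apply the lemma to $E=\CU(\fa)$, with $\fn$ acting on the right. Then
$E_\psi=\BW$, and we get
$$\gr\BW\simeq\CO(\Sigma),\qquad\Sigma=ft^{-1}+\fb t^{-1}+\fg[[t]].$$

Next apply it to $E=\CO(U)\otimes\BV'$, with the action $\diamond$ of
$\fu$. Since $\fp^\perp=\fp$, we have $\gr E=\CO(U\times\fp)$. The
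operator $R_\xi$ has order $0$, so $\xi\in\fu$ acts on $\gr E$ as the
linear function $\langle\xi,\cdot\rangle$ on $\fp$. These functions are
the coordinates of the polar part of an element of $\fp$. Therefore
$$\gr Y\simeq\CO(U\times\Lambda),\qquad
\Lambda=ft^{-1}+(\fp\cap\fg[[t]]).$$

Both $\CO(\Sigma)\simeq\Sym(\fb^-\oplus t^{-1}\fg[t^{-1}])$ and
$\CO(U\times\Lambda)\simeq\CO(U)\otimes\Sym(\fr)$ are polynomial
algebras on generators of positive Kazhdan degree. Their augmentation
ideals correspond to the points $ft^{-1}$ and $(1,ft^{-1})$. By
\eqref{actions}, the map $\BW\to Y$ is filtered, and its associated
graded map is the pull-back along the moment map
$$\kappa:U\times\Lambda\to\Sigma,\qquad\kappa(u,\eta)=\Ad_u(\eta).$$

Let $J\subset\CO(\Sigma)$ be the ideal generated by the $P_{i,m}$ with
$m<0$. The elements $\sigma_{i,m}$ of \thmref{FF} are homogeneous for
our degree and kill the generator of $\BW_\reg$. So $\kappa^*$ induces a
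homomorphism of graded algebras that factors as
\begin{equation} \label{graded}
\CO(\Sigma)/J\twoheadrightarrow\gr\BW_\reg
\overset{\gr\pi}\longrightarrow\CO(U\times\Lambda).
\end{equation}

It is enough to show that the composition \eqref{graded} is bijective.
Indeed, $\gr\pi$ is then bijective, and so is $\pi$, since the
filtrations are exhaustive and bounded below.

For this, in turn, it is enough that \eqref{graded} be bijective on the
cotangent spaces at the above points. By the graded Nakayama lemma it is
then surjective. As the target is a polynomial algebra, it has a graded
multiplicative section, and this section is surjective by the same
lemma.

\ssec{The tangent space}

Dually, we must show that the sequence
\begin{equation} \label{tangent}
0\to\fu\oplus(\fp\cap\fg[[t]])\overset{d\kappa}\longrightarrow
\fb t^{-1}+\fg[[t]]\xrightarrow{(dP_{i,m})}
\bigoplus_i\ \bigoplus_{-d_i-1\leq m<0}\BC
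\end{equation}
is exact, where $d\kappa(\xi,\eta)=[\xi,ft^{-1}]+\eta$.

Let $p_i\in\fg^*$ be the differential of $P_i$ at $f$. Since $P_i$ is
invariant under $\crho$, the functional $p_i$ vanishes on $\fg_j$ for
$j\neq d_i$. For $x\in\fg_j$ we have
$$P_i(ft^{-1}+\epsilon\,xt^n)\equiv\epsilon\,p_i(x)\,t^{n-d_i}
\pmod{\epsilon^2}.$$
Thus $dP_{i,m}(xt^n)$ equals $p_i(x)$ if $j=d_i$ and $m=n-j$, and is
zero otherwise.

Cancel $\fp\cap\fg[[t]]$ from the first two terms of \eqref{tangent}.
They become
$$\bigoplus_{-1\leq n<j}\fg_{j+1}t^{n+1}\qquad\text{and}\qquad
\bigoplus_{-1\leq n<j}\fg_jt^n.$$
So what remains of \eqref{tangent} is the direct sum, over the pairs
$(j,n)$ with $-1\leq n<j$, of the sequences
$$0\to\fg_{j+1}\xrightarrow{[\,\cdot\,,f]}\fg_j\xrightarrow{(p_i)}
\bigoplus_{i:\,d_i=j}\BC.$$

The first map is injective by the representation theory of
$\mathfrak{sl}_2$, because $j\geq0$. The $p_i$ vanish on the subspace
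$[\fg,f]$, which has codimension $\ell$ in $\fg$. By Kostant's theorem
\cite[Theorem 9]{K1}, the differentials of $P_1,\dots,P_\ell$ are
linearly independent at every regular element of $\fg$, in particular at
$f$. So the common kernel of the $p_i$ is exactly $[\fg,f]$, and the
sequence is exact in the middle.

This proves \propref{whit}, and with it Theorems \ref{cover} and
\ref{main}. \qed

\end{document}
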